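\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short construction of the quaternionic complexes]{A short construction of the quaternionic complexes over unimodular quaternionic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wang's theorem that the $k$-Cauchy--Fueter sequences over a unimodular quaternionic manifold are elliptic complexes. The second order operator in the middle of each sequence is expressed through the two first order operators on either side of it. All the compositions then vanish because of a single commutation relation, which comes from one trace of the first Bianchi identity. No decomposition of the full curvature tensor and no twistor theory is needed. Ellipticity follows from the Koszul homotopy.
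\end{abstract}

\maketitle

\section{Introduction}

On a quaternionic manifold, the role of the Dolbeault complex is played by several families of elliptic complexes. One family was found by Salamon \cite{Sa86}, and another, containing an operator of the second order, by Baston \cite{Ba}. The latter is basic in the function theory and pluripotential theory of several quaternionic variables \cite{Al, WW, Wa10}, and it also occurs in the quantization of supersymmetric black holes \cite{CLW}.

A manifold $M$ of dimension $4n$ is {\it unimodular quaternionic} if it is equipped with an ${\rm SL}(n,\mathbb H){\rm Sp}(1)$-structure and a compatible torsion-free connection. The standard representations of the two factors give complex vector bundles $E$ and $H$ of ranks $2n$ and $2$, with $\mathbb CTM\cong E\otimes H$. As in \cite{Wa}, we assume that they exist globally; our arguments are local. For $k=0,1,\ldots$, the {\it $k$-Cauchy--Fueter sequence} is
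\begin{equation}\label{eq:complex}
\begin{split}
0\longrightarrow{}&\Gamma(\odot^kH^*)\xrightarrow{D_0^{(k)}}\Gamma(E^*\otimes\odot^{k-1}H^*)\longrightarrow\cdots\longrightarrow\Gamma(\wedge^kE^*)\xrightarrow{D_k^{(k)}}\Gamma(\wedge^{k+2}E^*)\\
&\xrightarrow{D_{k+1}^{(k)}}\Gamma(\wedge^{k+3}E^*\otimes H)\longrightarrow\cdots\longrightarrow\Gamma(\wedge^{2n}E^*\otimes\odot^{2n-k-2}H)\longrightarrow0 .
\end{split}
\end{equation}
For large $k$ it is cut off where the exterior degree exceeds $2n$. The main theorem of Wang \cite[Theorem 3.1]{Wa} says that \eqref{eq:complex} is an elliptic complex, provided that $M$ is right conformally flat when $n=1$. Our purpose is to give a simpler proof of this theorem, with the same hypotheses and the same operators (Theorem \ref{thm:main}). The conformal covariance and the Weitzenb\"ock formula in \cite{Wa} are separate results and are not discussed here.

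Baston's construction uses the twistor transform and spectral sequences, following Eastwood, Penrose and Wells \cite{EPW}. Wang's is elementary. It first decomposes the whole curvature tensor, in the manner of Bailey and Eastwood \cite{BaiE}. It then checks four kinds of compositions by index calculations, two of which involve commuting third derivatives. Ellipticity is proved by bringing the covector to a normal form and constructing preimages component by component. Over the flat space $\mathbb H^n$, the complex property is easy \cite[Section 2.1]{Wa22}: one writes sections as polynomials and uses the two anticommuting differentials of Wan and Wang \cite{WW}. Over a curved manifold these differentials no longer anticommute.

We proceed as follows. Identify $H$ with $H^*$. Up to constants, the first order operators in \eqref{eq:complex} are two operators $D_-$ and $D_+$, defined on all the bundles $\wedge^qE^*\otimes\odot^pH^*$, which lower and raise $p$ by one. Both have square zero. The sequence uses $D_-$ in its first half and $D_+$ in its second half, but the point is to compose them with each other. For a curvature term $\Lambda$ commuting with $D_\pm$, the middle operator is
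\[
\triangle=2\Lambda-D_-D_+\quad(p=0),\qquad\text{while}\qquad 2\Lambda-D_+D_-=\tfrac13D_-D_+\quad(p=1).
\]
Thus $D_+\triangle=\frac13D_-D_+^2=0$ and $\triangle D_-=\frac13D_-^2D_+=0$, and no third derivatives have to be commuted. These relations involve only the curvature along the subspaces $E\otimes u$, $u\in H$, and that can be found in a few lines.

Several ingredients are borrowed. The polynomial notation is that of \cite{WW, Wa22} in the flat case. Over quaternionic K\"ahler manifolds, an operator calculus containing the anticommutator of Lemma \ref{lem:key} and the Baston operator was developed by Cherney, Latini and Waldron \cite{CLW}. A similar splitting of the Dirac operator into raising and lowering parts is used in \cite{KSW}. The statement of Proposition \ref{prop:curvature} is part of the curvature theory in \cite{BaiE, Wa}. The symbol sequence is a generalized Eagon--Northcott complex, whose exactness is classical \cite[Section A2.6]{Ei}. We prove everything that we use, apart from the Ricci and Bianchi identities. Our contribution is the direct derivation of the curvature formula, and the reduction of the complex property to the relations above on any unimodular quaternionic manifold.

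In Section 2 we fix the notation and compute the curvature along $E\otimes u$. We prove that \eqref{eq:complex} is a complex in Section 3.1, and that it is elliptic in Section 3.2.

\section{Unimodular quaternionic manifolds and their curvatures}

\subsection{The two-component notation}
The connection on $\mathbb CTM=E\otimes H$ is the product of a connection on $E$ preserving a volume form and a connection on $H$ preserving a symplectic form $\varepsilon$. Complex conjugation is $j_E\otimes j_H$, where $j_E$ and $j_H$ are antilinear with square $-1$. We abbreviate $e\otimes u$ to $eu$.

Take local frames $\{e_A\}$ of $E$ and $\{e_{0'},e_{1'}\}$ of $H$ with $\varepsilon_{0'1'}=1$. Repeated indices are summed. Round and square brackets denote symmetrisation and antisymmetrisation, both normalised as projections. Primed indices are raised and lowered as in \cite{Wa}:
\begin{equation}\label{eq:raise}
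x_{A'}=x^{B'}\varepsilon_{B'A'},\qquad\text{i.e.}\quad x^{0'}=x_{1'},\quad x^{1'}=-x_{0'};\qquad\text{so}\quad x^{A'}y_{A'}=-x_{A'}y^{A'}.
\end{equation}
We write $\nabla_{AA'}$ for the covariant derivative along $e_Ae_{A'}$, and $\nabla_{AA'}\nabla_{BB'}$ for the components of the tensorial second derivative $\nabla^2$. (A constant factor in the identification $\mathbb CTM=E\otimes H$ only rescales the operators in \eqref{eq:complex}.)

As there is no torsion, the curvature of each associated bundle is $\nabla^2_{X,Y}-\nabla^2_{Y,X}$ (the Ricci identity). On $\mathbb CTM$ it is $R=R^E\otimes1+1\otimes R^H$, where $R^E(X,Y)$ and $R^H(X,Y)$ are trace free. The Bianchi identities read
\begin{equation}\label{eq:Bianchi}
\sum_{\rm cyc}R(X,Y)Z=0,\qquad\sum_{\rm cyc}(\nabla_XR^H)(Y,Z)=0 .
\end{equation}
Following \cite{Wa}, define a skew form $\Lambda$ on $E$ by
\begin{equation}\label{eq:Lambda}
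R^H(e_Ae_{A'},e_Be_{B'})e_{C'}=R_{ABA'B'C'}{}^{D'}e_{D'},\qquad
R_{[AB]C'[A'B']}{}^{C'}=3\Lambda_{AB}\,\varepsilon_{A'B'} .
\end{equation}
For $n=1$, the manifold is {\it right conformally flat} if the Weyl spinor, which is the part of $R_{[AB]A'B'C'D'}$ totally symmetric in the primed indices, vanishes. Equivalently,
\begin{equation}\label{eq:rcf}
\varepsilon\big(u,R^H(eu,e'u)u\big)=0\qquad\text{for all } x\in M,\ e,e'\in E_x,\ u\in H_x .
\end{equation}
From now on $M$ is unimodular quaternionic, and \eqref{eq:rcf} is assumed if $n=1$.

\subsection{The curvature along the subspaces $E\otimes u$}

\begin{prop}\label{prop:curvature}
For $e,e',e''\in E_x$ and $u,t\in H_x$, we have
\begin{equation}\label{eq:RH}
R^H(eu,e'u)\,t=2\Lambda(e,e')\,\varepsilon(u,t)\,u
\end{equation}
and, summing cyclically over $e,e',e''$,
\begin{equation}\label{eq:cyclic}
\sum_{\rm cyc}R^E(eu,e'u)e''=0,\qquad\sum_{\rm cyc}(\nabla_{eu}\Lambda)(e',e'')=0 .
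\end{equation}
\end{prop}

\begin{proof}
Put $\rho(X,Y;u,t)=\varepsilon(u,R^H(X,Y)t)$. It is skew in $X,Y$, and symmetric in $u,t$ because $R^H$ is trace free. Apply $1\otimes\varepsilon(u,\cdot)$ to the first Bianchi identity for the vectors $eu$, $e'u$, $vt$, where $v\in E_x$:
\[
\varepsilon(u,t)R^E(eu,e'u)v+\rho(eu,e'u;u,t)\,v+\rho(e'u,vt;u,u)\,e+\rho(vt,eu;u,u)\,e'=0 .
\]
Take the trace with respect to $v$. Since $R^E$ is trace free, we get
\[
2n\,\rho(eu,e'u;u,t)=\rho(et,e'u;u,u)+\rho(eu,e't;u,u).
\]
Hence the quartic form $W(u)=\rho(eu,e'u;u,u)$ satisfies
\begin{equation}\label{eq:dW}
\frac{d}{d\tau}\Big|_{\tau=0}W(u+\tau t)=(2n+2)\,\rho(eu,e'u;u,t).
\end{equation}
For $t=u$ this says $4W=(2n+2)W$. So $W=0$ if $n>1$, and for $n=1$ the same holds by \eqref{eq:rcf}. Now \eqref{eq:dW} shows that $R^H(eu,e'u)u=0$.

A trace free endomorphism of $H_x$ which kills $u\neq0$ is a multiple of $t\mapsto\varepsilon(u,t)u$. Thus \eqref{eq:RH} holds with some coefficient $\lambda$ in place of $\Lambda(e,e')$. As a function of $u$, this coefficient is holomorphic and homogeneous of degree $0$. It is therefore constant on the Riemann sphere $\mathbb P(H_x)$, and $\lambda$ is a skew form in $e,e'$ alone. Polarising in $u$ gives
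\[
R_{[AB]A'B'C'}{}^{D'}=\lambda_{AB}\big(\delta_{A'}^{D'}\varepsilon_{B'C'}+\delta_{B'}^{D'}\varepsilon_{A'C'}\big).
\]
Contracting $A'$ with $D'$ yields $3\lambda_{AB}\varepsilon_{B'C'}$, so $\lambda=\Lambda$ by \eqref{eq:Lambda}.

Finally, apply \eqref{eq:Bianchi} to $eu,e'u,e''u$. The first identity, together with $R^H(eu,e'u)u=0$, gives the first part of \eqref{eq:cyclic}. The second, together with the covariant derivative of the tensor identity \eqref{eq:RH}, gives the second part.
\end{proof}

\section{The quaternionic complexes}

\subsection{The $k$-Cauchy--Fueter complexes}
The operators $D_j^{(k)}$ in \eqref{eq:complex} are defined in \cite{Wa} by
\begin{equation}\label{eq:operators}
D_j^{(k)}f=
\begin{cases}
\nabla^{A_1'}_{[A_0}f_{A_1\ldots A_j]A_1'\ldots A_{k-j}'},& j<k,\\[4pt]
\nabla_{A'[A_1}\nabla^{A'}_{A_2}f_{A_3\ldots A_{k+2}]}+2\Lambda_{[A_1A_2}f_{A_3\ldots A_{k+2}]},& j=k,\\[4pt]
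\nabla^{(A_0'}_{[A_0}f^{A_1'\ldots A_{j-k-1}')}_{A_1\ldots A_{j+1}]},& j>k,
\end{cases}
\end{equation}
where $\nabla_{A'A}=\nabla_{AA'}$. The operator $\triangle=D_k^{(k)}$ is the {\it Baston operator}.

\begin{thm}[Wang \cite{Wa}]\label{thm:main}
Let $M$ be a unimodular quaternionic manifold, right conformally flat if $\dim_{\mathbb R}M=4$. For every $k\geq0$, the sequence \eqref{eq:complex} with the operators \eqref{eq:operators} is an elliptic differential complex.
\end{thm}

Lower all primed indices. Then the terms of \eqref{eq:complex} are spaces of sections of summands of the bundle of algebras
\[
\mathscr A=\bigoplus_{q,p}\mathscr A^{q,p},\qquad\mathscr A^{q,p}=\wedge^qE^*\otimes\odot^pH^* .
\]
This algebra is generated by the dual frames $\omega^A$ of $E^*$, which anticommute, and $s^{A'}$ of $H^*$, which commute with everything. A tensor $f$ corresponds to $f_{A_1\ldots A_qA_1'\ldots A_p'}\,\omega^{A_1}\cdots\omega^{A_q}s^{A_1'}\cdots s^{A_p'}$. We regard it as a polynomial in $s\in H$, and we let elements of $\mathscr A$ act by left multiplication. In particular, $\Lambda=\Lambda_{AB}\omega^A\omega^B$. With $\partial_{A'}=\partial/\partial s^{A'}$, we have on $\mathscr A^{q,p}$
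\begin{equation}\label{eq:Euler}
s^{A'}s_{A'}=\partial^{A'}\partial_{A'}=0,\qquad s^{A'}\partial_{A'}=p,\qquad-\partial^{A'}s_{A'}=p+2,\qquad[\partial_{A'},s_{B'}]=\varepsilon_{A'B'} .
\end{equation}
Set
\[
d_{A'}=\omega^A\nabla_{AA'},\qquad D_+=s^{A'}d_{A'},\qquad D_-=\partial_{A'}d^{A'}=-\partial^{A'}d_{A'},\qquad Q=d_{A'}d^{A'} .
\]
Here $d_{A'}d_{B'}$ means $\omega^A\omega^B\nabla_{AA'}\nabla_{BB'}$. With their free indices, $\omega^A$, $s^{A'}$ and $\partial_{A'}$ are parallel bundle maps, so they can be moved through $\nabla$. The three lines of \eqref{eq:operators} now become
\begin{equation}\label{eq:translation}
D_j^{(k)}=\tfrac1{k-j}D_-\quad(j<k),\qquad\triangle=Q+2\Lambda,\qquad D_j^{(k)}=D_+\quad(j>k).
\end{equation}

\begin{lem}\label{lem:key}
On sections of $\mathscr A$, multiplication by $\Lambda$ commutes with $d_{A'}$, and
\begin{equation}\label{eq:key}
d_{(A'}d_{B')}=\Lambda\,s_{(A'}\partial_{B')} .
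\end{equation}
\end{lem}

\begin{proof}
The first assertion is the Leibniz rule combined with the second part of \eqref{eq:cyclic}. For \eqref{eq:key}, contract with $u^{A'}u^{B'}$, where $u\in H_x$. By the Ricci identity, the two sides become
\[
\tfrac12\,\omega^A\omega^BR^{\mathscr A}(e_Au,e_Bu)\qquad\text{and}\qquad\Lambda\,\varepsilon(s,u)\,u^{B'}\partial_{B'},
\]
where $R^{\mathscr A}$ is the curvature of $\mathscr A$. Both are derivations of the algebra $\mathscr A_x$, so it is enough to compare them on generators. On $\alpha\in E_x^*$, the second gives $0$, and the first gives
\[
-\tfrac12\,\omega^A\omega^B\omega^C\,\alpha\big(R^E(e_Au,e_Bu)e_C\big)=0
\]
by \eqref{eq:cyclic}. On $h\in H_x^*$, the second gives $\Lambda\,\varepsilon(s,u)h(u)$, and by \eqref{eq:RH} the first gives
\[
-\tfrac12\,\omega^A\omega^B\,h\big(R^H(e_Au,e_Bu)s\big)=-\Lambda\,\varepsilon(u,s)h(u)=\Lambda\,\varepsilon(s,u)h(u).\qedhere
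\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The skew part of $d_{A'}d_{B'}$ is $\frac12\varepsilon_{A'B'}Q$. By Lemma \ref{lem:key} and the last identity in \eqref{eq:Euler},
\begin{align*}
2d_{A'}d_{B'}&=\Lambda(s_{A'}\partial_{B'}+s_{B'}\partial_{A'})+\varepsilon_{A'B'}Q\\
&=\Lambda(\partial_{A'}s_{B'}+\partial_{B'}s_{A'})+\varepsilon_{A'B'}Q .
\end{align*}
Apply $s^{B'}$ to the first expression and $-\partial^{B'}$ to the second. By \eqref{eq:raise} and \eqref{eq:Euler}, we get on sections of $\mathscr A^{q,p}$
\[
2d_{A'}D_+=s_{A'}(p\Lambda-Q),\qquad 2d_{A'}D_-=\partial_{A'}\big((p+2)\Lambda+Q\big).
\]
Applying $s^{A'}$ and $-\partial^{A'}$ to these two formulae gives all four products:
\begin{equation}\label{eq:products}
D_+^2=D_-^2=0,\qquad 2D_-D_+=(p+2)(p\Lambda-Q),\qquad 2D_+D_-=p\big((p+2)\Lambda+Q\big).
\end{equation}
So both halves of \eqref{eq:complex} are complexes. For $p=0$ and $p=1$, \eqref{eq:products} gives
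\[
\triangle=2\Lambda-D_-D_+\ \text{ on }\Gamma(\mathscr A^{q,0}),\qquad 2\Lambda-D_+D_-=\tfrac13D_-D_+\ \text{ on }\Gamma(\mathscr A^{q,1}).
\]
Since $\Lambda$ commutes with $D_\pm$, the two remaining compositions are
\begin{align*}
D_+\triangle&=(2\Lambda-D_+D_-)D_+=\tfrac13D_-D_+^2=0&&\text{on }\Gamma(\mathscr A^{k,0}),\\
\triangle D_-&=D_-(2\Lambda-D_+D_-)=\tfrac13D_-^2D_+=0&&\text{on }\Gamma(\mathscr A^{k-1,1}).
\end{align*}
Thus \eqref{eq:complex} is a complex. It is elliptic by Proposition \ref{prop:elliptic} below.
\end{proof}

\subsection{The ellipticity of the $k$-Cauchy--Fueter complex}
For a real covector $\xi\in T_x^*M$, put $\xi_{A'}=\xi(e_Ae_{A'})\,\omega^A\in E_x^*$. Principal symbols are obtained by replacing $d_{A'}$ with $\xi_{A'}$ and discarding $\Lambda$. Up to nonzero constants, those of $D_-$, $\triangle$ and $D_+$ are
\[
\sigma_-=-\partial^{A'}\xi_{A'},\qquad\sigma_0=\xi_{0'}\xi_{1'},\qquad\sigma_+=s^{A'}\xi_{A'} .
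\]

\begin{prop}\label{prop:elliptic}
For $\xi\neq0$, the symbol sequence
\[
0\to\mathscr A_x^{0,k}\xrightarrow{\sigma_-}\mathscr A_x^{1,k-1}\xrightarrow{\sigma_-}\cdots\xrightarrow{\sigma_-}\mathscr A_x^{k,0}\xrightarrow{\sigma_0}\mathscr A_x^{k+2,0}\xrightarrow{\sigma_+}\mathscr A_x^{k+3,1}\xrightarrow{\sigma_+}\cdots
\]
is exact, where $\mathscr A^{q,p}=0$ for $q<0$ and for $q>2n$.
\end{prop}

\begin{proof}
The sequence is a complex because the $\xi_{A'}$ anticommute. The forms $\xi_{0'}$ and $\xi_{1'}$ are linearly independent. Otherwise $\xi$ vanishes on $E_x\otimes u$ for some $u\neq0$, and, being real, also on $E_x\otimes j_Hu$. As $u$ and $j_Hu$ span $H_x$, this forces $\xi=0$.

Extend $\xi_{0'},\xi_{1'}$ to a basis of $E_x^*$. Let $\iota^{0'},\iota^{1'}$ be the interior products with the first two vectors of the dual basis, so that $\iota^{B'}\xi_{A'}+\xi_{A'}\iota^{B'}=\delta_{A'}^{B'}$. The operator $N=\xi_{A'}\iota^{A'}$ multiplies each basis monomial by $0$, $1$ or $2$, according to how many of $\xi_{0'},\xi_{1'}$ it contains.

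{\it Case 1: the terms with $p\geq1$.} If $a^{A'}$ and $b_{B'}$ are operators in the variable $s$ alone, the anticommutator of $a^{A'}\xi_{A'}$ and $b_{B'}\iota^{B'}$ is $b_{A'}a^{A'}+[a^{A'},b_{B'}]\,\xi_{A'}\iota^{B'}$. For $h_-=s_{B'}\iota^{B'}$ and $h_+=\partial_{B'}\iota^{B'}$, this gives on $\mathscr A_x^{q,p}$
\[
\sigma_-h_-+h_-\sigma_-=p+N,\qquad\sigma_+h_++h_+\sigma_+=p+2-N .
\]
Both operators are invertible for $p\geq1$, and they map $\ker\sigma_\mp$ into the range of the preceding $\sigma_\mp$, respectively. So the kernel has no larger dimension than the range, and the two coincide.

{\it Case 2: the two terms with $p=0$.} In $\wedge^kE_x^*$, the range of $\sigma_-$ consists of the forms $\xi_{0'}\alpha+\xi_{1'}\beta$. It is spanned by the monomials with $N\geq1$, and so it is $\ker\sigma_0$. In $\wedge^{k+2}E_x^*$, the kernel of $\sigma_+$ consists of the forms killed by both $\xi_{0'}$ and $\xi_{1'}$. It is spanned by the monomials with $N=2$, and so it is the range of $\sigma_0$.
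\end{proof}

\begin{thebibliography}{20}

\bibitem{Al} {\sc Alesker, S.}, Pluripotential theory on quaternionic manifolds, {\it J. Geom. Phys.} {\bf 62} (2012), 1189--1206.

\bibitem{BaiE} {\sc Bailey, T. and Eastwood, M.}, Complex paraconformal manifolds---their differential geometry and twistor theory, {\it Forum Math.} {\bf 3} (1991), 61--103.

\bibitem{Ba} {\sc Baston, R.}, Quaternionic complexes, {\it J. Geom. Phys.} {\bf 8} (1992), 29--52.

\bibitem{CLW} {\sc Cherney, D., Latini, E. and Waldron, A.}, Quaternionic K\"ahler detour complexes and $N=2$ supersymmetric black holes, {\it Comm. Math. Phys.} {\bf 302} (2011), 843--873.

\bibitem{EPW} {\sc Eastwood, M., Penrose, R. and Wells, R.}, Cohomology and massless fields, {\it Comm. Math. Phys.} {\bf 78} (1981), 305--351.

\bibitem{Ei} {\sc Eisenbud, D.}, {\it Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics {\bf 150}, Springer-Verlag, New York, 1995.

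\bibitem{KSW} {\sc Kramer, W., Semmelmann, U. and Weingart, G.}, Eigenvalue estimates for the Dirac operator on quaternionic K\"ahler manifolds, arXiv:dg-ga/9703021.

\bibitem{Sa86} {\sc Salamon, S.}, Differential geometry of quaternionic manifolds, {\it Ann. Sci. \'Ecole Norm. Sup. (4)} {\bf 19} (1986), 31--55.

\bibitem{WW} {\sc Wan, D. and Wang, W.}, On the quaternionic Monge--Amp\`ere operator, closed positive currents and Lelong--Jensen type formula on quaternionic space, {\it Bull. Sci. Math.} {\bf 141} (2017), 267--311.

\bibitem{Wa10} {\sc Wang, W.}, The $k$-Cauchy--Fueter complexes, Penrose transformation and Hartogs' phenomenon for quaternionic $k$-regular functions, {\it J. Geom. Phys.} {\bf 60} (2010), 513--530.

\bibitem{Wa} {\sc Wang, W.}, On quaternionic complexes over unimodular quaternionic manifolds, arXiv:1610.06445.

\bibitem{Wa22} {\sc Wang, W.}, On the boundary complex of the $k$-Cauchy--Fueter complex, arXiv:2210.13656.

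\end{thebibliography}
\end{document}
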